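\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lambda^{\rm HFB}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ex}{Ex}
\renewcommand{\Re}{\operatorname{Re}}
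\allowdisplaybreaks

\title[Sharp thresholds in HFB theory with Yukawa potential]{Sharp existence thresholds for pseudo-relativistic fermions with attractive Yukawa potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hartree--Fock--Bogoliubov energy of pseudo-relativistic fermions of rest mass $m$ with interaction $-\kappa e^{-\theta|x|}/|x|$. For every subcritical total mass $\lambda$, ground states exist if $\theta$ is below a small multiple of $m\kappa\min\{\lambda,\lambda^{1/3}\}$, and do not exist if $\theta$ is above a large multiple of it. For small and for large masses we give a necessary and sufficient condition for existence. We also prove that this condition fails at some intermediate masses when the number of spin states is large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

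A star made of relativistic fermions can resist its own gravity only up to a maximal mass. This was discovered by Chandrasekhar \cite{Cha} and derived from many-body quantum mechanics by Lieb and Yau \cite{LY}. Lenzmann and Lewin \cite{LL} proved that the Hartree--Fock--Bogoliubov (HFB) energy of such a star has a minimizer for every mass below the critical one. Their proof uses the long range of the Newtonian potential. For short-range forces one expects minimizers only if the attraction is strong enough; see the discussion by Lewin and Paul \cite[Section 2.3]{LP}.

Recently, Chen, Guo, Nam and Ou Yang \cite{CGNO} proved existence for the Yukawa potential $-e^{-\theta|x|}/|x|$ when the screening parameter $\theta$ is sufficiently small. The aim of this paper is to find the true range of existence. In the non-relativistic bosonic Hartree theory, Lv and Zhang \cite{LZ} showed that ground states exist exactly from a threshold mass on. There, strict binding follows by multiplying the wave function by a constant, which Pauli's principle does not allow for fermions. We will see that the fermionic problem nevertheless has the same answer outside a bounded window of parameters, and that the answer can be different inside this window.

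\subsection{Hartree--Fock--Bogoliubov theory}
Let $q\ge1$ be the number of spin states, and let $\fS_1$, $\fS_2$ be the trace class and the Hilbert--Schmidt class on $L^2(\R^3;\C^q)$. As in \cite{LL,CGNO}, $\cX$ is the space of pairs $(\gamma,\alpha)$ with $\gamma^*=\gamma$, $\alpha^T=-\alpha$ and
\[
\|(\gamma,\alpha)\|_\cX:=\|(1-\Delta)^{1/4}\gamma(1-\Delta)^{1/4}\|_{\fS_1}+\|(1-\Delta)^{1/4}\alpha\|_{\fS_2}<\infty .
\]
A \emph{state} is an element of
\[
\cK:=\Big\{(\gamma,\alpha)\in\cX:\ 0\le\Gamma:=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix}\le1\Big\}.
\]
Its mass is $\Tr\gamma$ and its density is $\rho(x)=\Tr_{\C^q}\gamma(x,x)$. Its energy is
\begin{align*}
\cE(\gamma,\alpha):={}&\Tr\big((\sqrt{-\Delta+m^2}-m)\gamma\big)\\
&-\frac\kappa2\iint\frac{e^{-\theta|x-y|}}{|x-y|}\Big(\rho(x)\rho(y)-|\gamma(x,y)|^2+|\alpha(x,y)|^2\Big)dxdy,
\end{align*}
and we study
\[
I(\lambda)=I^{\rm HFB}_{m,\kappa,\theta}(\lambda):=\inf\{\cE(\gamma,\alpha):\ (\gamma,\alpha)\in\cK,\ \Tr\gamma=\lambda\}.
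\]
We take the following facts from \cite[Proposition 2.1]{LL} and \cite[Proposition 1.1 and Lemma 2.1]{CGNO}.

\begin{prop}[Chandrasekhar limit \cite{LL,CGNO}]\label{prop:known}
For $0<\kappa<4/\pi$ there is $\lc=\lc(\kappa)\in(0,\infty)$, independent of $m\ge0$ and $\theta\ge0$, such that $I(\lambda)>-\infty$ if and only if $\lambda\le\lc$. The function $\lc(\kappa)$ is continuous and non-increasing, and $\kappa^{3/2}\lc(\kappa)$ has a finite positive limit as $\kappa\to0$. On $[0,\lc)$ the function $I$ is continuous and subadditive.
\end{prop}

We say that $I(\lambda)$ has the \emph{compactness property} if all its minimizing sequences are relatively compact in $\cX$ up to translations (so that a minimizer exists) and
\begin{equation}\label{binding}
I(\lambda)<I(\lambda')+I(\lambda-\lambda'),\qquad\forall\ 0<\lambda'<\lambda .
\end{equation}
The existence theorem \cite[Theorem 1.2]{CGNO} asserts this property for $0<\lambda<\lc$ and $0\le\theta\le\theta_c$, with some $\theta_c=\theta_c(m,\kappa,\lambda)>0$.

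A state that spreads out over space can still gain energy by forming pairs. Let $\fH=L^2_{\rm odd}(\R^3)$ if $q=1$ and $\fH=L^2(\R^3)$ if $q\ge2$, and put
\[
\beta_\theta:=\inf\sigma_{\fH}\Big(\sqrt{-\Delta+m^2}-\frac{\kappa e^{-\theta|x|}}{2|x|}\Big)\le m .
\]
One always has $I(\lambda)\le(\beta_\theta-m)\lambda$; see Lemma \ref{lem:trial}. We define the \emph{binding mass}
\[
\lambda_*=\lambda_*(m,\kappa,\theta):=\sup\big\{\lambda\in[0,\lc):\ I(\lambda)=(\beta_\theta-m)\lambda\big\}.
\]
For $\lambda<\lc$, continuity and subadditivity show that $\lambda>\lambda_*$ if and only if $I(\lambda)<(\beta_\theta-m)\lambda$.

\subsection{The range of existence}
Our first result identifies the admissible screening up to a constant factor, uniformly over all subcritical masses.

\begin{thm}[Optimal order of the screening]\label{thm:order}
Let $q\ge1$ and $0<\kappa_0<4/\pi$. There are constants $0<c_*<C_*$, depending only on $q$ and $\kappa_0$, such that the following holds for $m>0$, $0<\kappa\le\kappa_0$ and $0<\lambda<\lc(\kappa)$.
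\begin{enumerate}
\item[$(i)$] If $0\le\theta\le c_*m\kappa\min\{\lambda,\lambda^{1/3}\}$, then $\lambda>\lambda_*$ and $I(\lambda)$ has the compactness property.
\item[$(ii)$] If $\theta\ge C_*m\kappa\min\{\lambda,\lambda^{1/3}\}$, then $\lambda<\lambda_*$ and $I(\lambda)$ has no minimizer.
\end{enumerate}
\end{thm}

The proof in \cite{CGNO} gives no quantitative lower bound for $\theta_c$. It also requires a two-body bound state, that is $\beta_\theta<m$, which forces $\theta_c\le Cm\kappa$ by \eqref{strong} below. For large masses, Theorem \ref{thm:order} therefore enlarges the range by a factor of order at least $\lambda^{1/3}$. Near the Chandrasekhar limit this factor is of order $\kappa^{-1/2}$.

It is natural to ask whether minimizers exist precisely when $\lambda\ge\lambda_*$. We prove this for all small and all large masses, with no restriction on $\theta$.

\begin{thm}[Exact threshold]\label{thm:sharp}
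Let $q\ge1$ and $0<\kappa_0<4/\pi$. There are constants $0<\lambda_0<\Lambda$, depending only on $q$ and $\kappa_0$, such that the following holds for $m>0$, $0<\kappa\le\kappa_0$, $\theta\ge0$ and $\lambda\in(0,\lc(\kappa))\setminus(\lambda_0,\Lambda)$.
\begin{enumerate}
\item[$(i)$] If $\lambda<\lambda_*$, then $I(\lambda)$ has no minimizer.
\item[$(ii)$] If $\lambda=\lambda_*$, then $I(\lambda)$ has a minimizer, although \eqref{binding} fails.
\item[$(iii)$] If $\lambda>\lambda_*$, then $I(\lambda)$ has the compactness property.
\end{enumerate}
If $\lambda\ge\Lambda$, there is $\theta_*=\theta_*(m,\kappa,\lambda)$ such that these cases correspond to $\theta>\theta_*$, $\theta=\theta_*$ and $\theta<\theta_*$, respectively.
\end{thm}

The range $[\Lambda,\lc)$ is non-empty when $\kappa$ is small, which is the regime of stars. By the two theorems, the equivalence
\begin{equation}\label{criterion}
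I(\lambda)\text{ has a minimizer}\quad\Longleftrightarrow\quad\lambda\ge\lambda_*
\end{equation}
holds for all subcritical masses, unless $(\lambda,\theta/(m\kappa))$ lies in a fixed compact subset of $(0,\infty)^2$.

We now describe the main ideas. In \cite{LL,CGNO} the binding inequality is deduced from decay estimates for HFB minimizers. We do not use such estimates. For Theorem \ref{thm:sharp} we show that a self-bound state can be deformed into a heavier state with lower energy per particle. For large masses we dilate the Husimi function in the momentum variable, which multiplies the density by a constant and respects Pauli's principle. For small masses we prove that the energy in excess of the pair binding energy controls $\|\gamma\|$, so that Pauli's principle is almost inactive. For the remaining masses in Theorem \ref{thm:order} (i), we observe that the cost of cutting a state at radius $R$ is integrable in $R$, whereas the attraction $1/R$ between two clusters is not.

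\subsection{Non-existence above a closed shell}
Our last result shows that an exceptional set cannot be avoided: \eqref{criterion} is false in general. Let $\Phi$ be the positive radial decaying solution of
\begin{equation}\label{NLS}
-\Delta\Phi+\Phi=\Phi^2\ \ \text{in }\R^3,\qquad\text{and put}\quad N_c:=\frac{\|\Phi\|_2^2}{4\pi}.
\end{equation}

\begin{thm}[Failure of the criterion]\label{thm:shell}
There are $\eps>0$ and $q_0\in\mathbb N$ such that, if $q\ge q_0$, $m>0$,
\[
0<\kappa q\le\eps,\qquad 1-\eps\le\frac{N_c\,\theta}{2m\kappa(q-1)}<1,\qquad q<\lambda\le(1+\eps)q,
\]
then $\lambda_*<q<\lambda<\lc$, but $I(\lambda)$ has no minimizer.
\end{thm}

The mechanism is that $q$ particles bind in a single spatial orbital, and their mean field supports no second orbital.

\begin{remark}
In Theorem \ref{thm:shell}, let $\kappa$ be small enough depending on $q$. Then the set of masses that admit a minimizer is not an interval. It contains a point of $(0,q]$ by Lemma \ref{lem:split}, and all large subcritical masses by Theorem \ref{thm:sharp}.
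\end{remark}

\begin{remark}
We do not decide whether \eqref{criterion} holds inside the compact window for small $q$, in particular for $q=2$. The constants in our theorems are not computed, and the critical mass $\lambda=\lc$ is not considered.
\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{sec:prelim} contains the basic estimates and the compactness tools. Theorem \ref{thm:order} (ii) is proved in Section \ref{sec:non}, Theorem \ref{thm:sharp} in Section \ref{sec:sharp}, and Theorem \ref{thm:order} (i) in Section \ref{sec:middle}. Section \ref{sec:shell} proves Theorem \ref{thm:shell}, using two properties of $\Phi$ established in the appendix.

\section{Preliminary results on HFB theory}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:middle} we fix $q$ and $\kappa_0$ and assume $0<\kappa\le\kappa_0$. Positive constants $c,C$ depend only on $q$ and $\kappa_0$. We identify a state with its matrix $\Gamma$. Every state satisfies $\gamma^2+\alpha\alpha^*\le\gamma$. Since $1-\Gamma$ is unitarily equivalent to $\bar\Gamma$, the inequality $\Gamma\ge0$ already implies $\Gamma\le1$.

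We measure lengths in units of $(m\kappa)^{-1}$ and energies in units of $m\kappa^2$, and keep the symbols $\cE$ and $I$. With $p=-i\nabla$, set
\[
T(p):=\frac{\sqrt{1+\kappa^2|p|^2}-1}{\kappa^2},\qquad W(x):=\frac{e^{-\vt|x|}}{|x|},\qquad\vt:=\frac\theta{m\kappa},
\]
\[
D(f,g):=\iint W(x-y)f(x)g(y),\qquad\Ex(a,a'):=\iint W(x-y)\Tr_{\C^q}\big(a(x,y)^*a'(x,y)\big).
\]
The forms $D(f):=D(f,f)$ and $\Ex(a):=\Ex(a,a)$ are non-negative. For a state of mass $\lambda$ we write
\[
\cT:=\Tr(T\gamma),\quad\cP:=\Tr(|p|\gamma),\quad\cS:=\langle\sqrt\rho,T\sqrt\rho\rangle,\quad\rho^{(2)}(x,y):=\rho(x)\rho(y)-|\gamma(x,y)|^2\ge0 .
\]
Let $H:=T-W/2$ and $b:=\inf\sigma_\fH(H)=(\beta_\theta-m)/(m\kappa^2)\le0$. We work with $\cF:=\cE-b\Tr\gamma=\cA-\cB$, where
\[
\cA:=\Tr\big((T-b)\gamma\big)-\tfrac12\Ex(\alpha),\qquad\cB:=\tfrac12D(\rho)-\tfrac12\Ex(\gamma)\ge0,
\]
and with its infimum $J(\lambda):=I(\lambda)-b\lambda$.

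By \cite[Theorem 7.12]{LiLo}, $T(p)=\int(1-\cos p\cdot z)j(z)dz$ with a radial function $j\ge0$, and expanding at $p=0$ gives $\int|z|^2j=3$. Equivalently,
\begin{equation}\label{levy}
\langle u,Tu\rangle=\frac12\iint j(x-y)|u(x)-u(y)|^2dxdy .
\end{equation}
Thus $\langle|u|,T|u|\rangle\le\langle u,Tu\rangle$ for Hilbert space valued $u$; in particular $\cS\le\cT$. The same holds for $|p|$. The symbol $T$ is convex and satisfies
\begin{gather}
|p|\le\sqrt{2T}+\kappa T,\qquad\frac1T\le\frac2{|p|^2}+\frac\kappa{|p|},\qquad\frac{|p|}\kappa-\frac1{\kappa^2}\le T\le\frac{|p|^2}2,\label{T1}\\
T(sp)\le\max\{s,s^2\}T(p),\qquad0\le\tfrac12\big(T(k+\xi)+T(k-\xi)\big)-T(k)\le T(\xi),\label{T2}
\end{gather}
for $s>0$; the last inequality follows from the integral representation. The Hardy--Kato inequality $|x|^{-1}\le\frac\pi2|p|$ and \eqref{T1} give
\begin{equation}\label{kato}
\Ex(\gamma)+\Ex(\alpha)\le\frac\pi2\cP,\qquad D(\rho)\le\frac\pi2\lambda\langle\sqrt\rho,|p|\sqrt\rho\rangle\le\frac\pi2\lambda\cP,\qquad\cP\le\sqrt{2\lambda\cT}+\kappa\cT .
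\end{equation}
For $\vt>0$ we also have
\begin{equation}\label{short}
W(\cdot-y)\le\Big(\frac{\pi\kappa}2+\frac3\vt\Big)T,\qquad D(\rho)\le C(\vt)\|\rho\|_{6/5}\,\cS .
\end{equation}
For the first bound, estimate $\|W^{1/2}T^{-1}W^{1/2}\|$ using \eqref{T1}, $W\le\frac\pi2|p|$ and $W\le(e\vt|x|^2)^{-1}\le4(e\vt)^{-1}|p|^2$. Similarly, Sobolev's inequalities give $U\le C(\|U\|_{3/2}+\|U\|_3)T$ for $U\ge0$. Taking $U=W*\rho$ and using $W\in L^{6/5}\cap L^2$ proves the second bound.

Let $\delta_0:=\frac12(1-\pi\kappa_0/4)$ and $\vt_\infty:=3/(2\delta_0)$. Then $H\ge\delta_0T-C$, so $-C\le b\le0$. Moreover, by \eqref{short},
\begin{equation}\label{strong}
b=0\quad\text{and}\quad\cA\ge\delta_0\cT\qquad\text{if }\vt\ge\vt_\infty .
\end{equation}
Proposition \ref{prop:known}, together with scaling in the case $m=\theta=0$, shows that
\begin{equation}\label{subcrit}
\kappa\lambda^{2/3}\le C,\qquad\frac12\iint\frac{\rho^{(2)}+|\alpha|^2}{|x-y|}\le\frac\cP\kappa\qquad\text{if }\lambda\le\lc(\kappa).
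\end{equation}
Finally, we recall Daubechies' inequalities \cite{Dau}:
\begin{equation}\label{daub}
\int\rho^{4/3}\le C\cP,\qquad\int\min\{\rho^{5/3},\kappa^{-1}\rho^{4/3}\}\le C\cT .
\end{equation}

\begin{lemma}\label{lem:kin}
Let $\Gamma$ be a state of mass $\lambda$.
\begin{enumerate}
\item[$(i)$] If $\frac\pi4\kappa\lambda\le\delta_0$, then $\cF\ge\frac{\delta_0}2\cT-C\lambda(1+\lambda)^2$.
\item[$(ii)$] If $\delta>0$, $\lambda\le\min\{M,\lc-\delta\}$ and $\cF\le1$, then $\cT+\cP\le C(\delta,M)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
By \eqref{kato}, $\cF\ge\cE\ge\cT-\frac\pi4(1+\lambda)(\sqrt{2\lambda\cT}+\kappa\cT)$. This proves (i), and also (ii) when $\frac\pi4\kappa M\le\delta_0$. On the remaining range of $\kappa$, uniform continuity gives $\eps=\eps(\delta,M)>0$ with $\lc(\kappa)-\delta\le\lc(\kappa/(1-\eps))$. Then \eqref{subcrit} and \eqref{T1} yield $\cF\ge\cT-(1-\eps)\cP/\kappa\ge\eps\cT-\lambda/\kappa^2$. \qed

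\subsection{Kinetic energy of the pairs}
Following \cite{LL}, we regard $\alpha$ as a two-body wave function and write
\begin{equation}\label{Asplit}
\cA=\cQ(\alpha)+\Tr\big((T-b)(\gamma-\alpha\alpha^*)\big),\qquad\cQ(\alpha):=\Tr\big((T-b)\alpha\alpha^*\big)-\tfrac12\Ex(\alpha).
\end{equation}
Let $k$ and $P$ be the momenta conjugate to $r=x-y$ and $X=(x+y)/2$. By antisymmetry,
\begin{equation}\label{Q}
\cQ(\alpha)=\langle\alpha,(H-b+d_P(k))\alpha\rangle,\qquad d_P(k):=\tfrac12\big(T(k+\tfrac P2)+T(k-\tfrac P2)\big)-T(k)\ge0,
\end{equation}
where $H$ acts on the variable $r$. As a function of $r$, each spin component of $\alpha$ belongs to $\fH$.

\begin{lemma}\label{lem:com}
Every state satisfies $\cQ(\alpha)\ge c\langle\alpha,T(P)\alpha\rangle$ and $\cA\ge c\,\cS$.
\end{lemma}

\noindent\textbf{Proof.}
Fix $P$ and a normalized $f\in\fH$, and let $E:=\langle f,(H-b+d_P)f\rangle$. We claim that $E\ge cT(P)$. By convexity, $T(k)+d_P(k)\ge T(P/2)\ge T(P)/4$. Hence
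\[
E\ge\delta_0\langle f,(T+d_P)f\rangle-C\ge\tfrac14\delta_0T(P)-C .
\]
We may therefore assume $|P|\le C$, and then also $E\le1$. In this case $\langle f,Tf\rangle\le C$, so half of the mass of $|\hat f|^2$ lies in a ball $|k|\le C$. Since $\nabla^2T(p)\ge(1+\kappa^2|p|^2)^{-3/2}$, we have $d_P\ge c|P|^2$ on that ball. Thus $E\ge\langle f,d_Pf\rangle\ge c|P|^2$. This proves the claim and the first inequality.

The vector-valued function $u(x):=\big(\alpha(x,x-\cdot),\,(\gamma-\alpha\alpha^*)^{1/2}(x,\cdot)\big)$ has norm $\sqrt{\rho(x)}$, and
\[
\langle u,Tu\rangle=\langle\alpha,T(P)\alpha\rangle+\Tr\big(T(\gamma-\alpha\alpha^*)\big)\le C\cA .
\]
The second inequality now follows from \eqref{levy}. \qed

\begin{lemma}\label{lem:eigen}
Let $\vt\le1/32$. Then $b\le-1/64$, the spectral projection $\Pi:=\mathbf 1(H\le-1/128)$ on $\fH$ has rank at most $C$, and every normalized eigenfunction $f\in\operatorname{Ran}\Pi$ satisfies
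\[
\langle f,Tf\rangle+\||x|f\|_2+\|(1+T)\hat f\|_\infty\le C .
\]
\end{lemma}

\noindent\textbf{Proof.}
We have $H\le\frac12|p|^2-\frac1{2|x|}+\frac\vt2$. Testing with a hydrogenic $2p$ state, which is odd, gives $b\le-\frac1{32}+\frac1{64}$. The essential spectrum of $H$ is $[0,\infty)$ \cite[Lemma A.1]{CGNO}.

Let $Hf=ef$ with $e\le-1/128$ and $\|f\|_2=1$. Then $\langle f,Tf\rangle\le C$. Put $g:=\min\{(|x|-128)_+,n\}$. On the support of $g$ we have $W/2\le1/256$, so \eqref{levy} gives
\[
\tfrac1{256}\|gf\|_2^2\le\langle gf,(H-e)gf\rangle=\frac12\iint j(x-y)(g(x)-g(y))^2\Re\big(\overline{f(x)}f(y)\big)\le\frac32 .
\]
Letting $n\to\infty$, we get $\||x|f\|_2\le C$. Hence $\|Wf\|_1\le C\|(1+|x|)f\|_2\le C$, and the equation $(T-e)\hat f=\frac12\widehat{Wf}$ gives the last bound. All these eigenfunctions lie in one compact subset of $L^2$, independent of $\kappa$ and $\vt$. An orthonormal family in that set has bounded cardinality. \qed

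\medskip
The operator $a$ with kernel $f(r)\psi(X)$ equals $\int\hat\psi(P)e^{iP\cdot x/2}\hat f(p)e^{iP\cdot x/2}dP$. With \eqref{T2}, this gives the operator norm bounds
\begin{equation}\label{weyl}
\|a\|\le\|\hat f\|_\infty\|\hat\psi\|_1,\qquad\|(1+T)a\|\le C\|(1+T)\hat f\|_\infty\|(1+|P|^2)\hat\psi\|_1 .
\end{equation}
The next proof splits $\alpha$ in a way familiar from the low density limit of BCS theory \cite{HS,BHS}.

\begin{lemma}\label{lem:norm}
If $\vt\le1/32$, then every state satisfies $\|\gamma\|\le C\cA$.
\end{lemma}

\noindent\textbf{Proof.}
Let $\alpha':=\Pi\,\mathbf 1(|P|\le1)\alpha$. By \eqref{Q} and Lemmas \ref{lem:com} and \ref{lem:eigen}, $\|\alpha-\alpha'\|_{\fS_2}^2\le C\cQ(\alpha)$. Moreover, $\alpha'$ is a sum of at most $C$ kernels $f_i(r)\psi_i(X)$, with orthonormal eigenfunctions $f_i$ and matrix-valued functions $\psi_i$ satisfying
\[
\|\hat\psi_i\|_1\le\big\||P|^{-1}\big\|_{L^2(B_1)}\big\||P|\hat\psi_i\big\|_2\le C\cQ(\alpha)^{1/2}.
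\]
So $\|\alpha\|^2\le C\cQ(\alpha)$ by \eqref{weyl}. Finally, $\|\gamma\|\le\|\alpha\|^2+\Tr(\gamma-\alpha\alpha^*)\le C\cA$ by \eqref{Asplit} and $b\le-1/64$. \qed

\subsection{Trial states}
Let $f\in\fH$ be normalized and either even or odd. Fix a normalized $\psi\in C_0^\infty(B_1)$, and define for $L\ge1$
\begin{equation}\label{pair}
a(x,y):=L^{-3/2}f(r)\psi(X/L)\,\Sigma .
\end{equation}
Here $\Sigma$ is a $q\times q$ matrix with $|\Sigma|=1$, symmetric if $f$ is odd and antisymmetric if $f$ is even. Then $a^T=-a$ and $\|a\|_{\fS_2}=1$. By \eqref{Q} and \eqref{T2}, $\cQ(a)\le\langle f,(H-b)f\rangle+CL^{-2}$. If $\vt\le1/32$ and $f$ is a ground state of $H$ on $\fH$, then Lemma \ref{lem:eigen} and \eqref{weyl} give
\begin{equation}\label{pairbounds}
\cQ(a)\le\frac C{L^2},\qquad\|(1+T)a\|\le\frac C{L^{3/2}},\qquad\Tr(Taa^*)\le C,\qquad\int_{|x|\le CL}\rho_{aa^*}\ge\frac12 .
\end{equation}

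\begin{lemma}\label{lem:trial}
We have $J\le0$. Moreover, there are constants $c_1>0$ and $0<\lambda_0<1<\lambda_1$ such that
\begin{align}
J(\lambda)&\le-c_1\lambda^3&&\text{if }\lambda\le\lambda_0\text{ and }\vt\le c_1\lambda,\label{up1}\\
J(\lambda)&\le-c_1\lambda^{7/3}&&\text{if }\lambda\ge\lambda_1\text{ and }\vt\le c_1\lambda^{1/3}.\label{up2}
\end{align}
\end{lemma}

\noindent\textbf{Proof.}
Let $a$ be as in \eqref{pair}, with $L$ so large that $n:=\lambda\|a\|^2<1$. Then $\gamma=\lambda aa^*$ and $\alpha=\sqrt{\lambda(1-n)}\,a$ define a state of mass $\lambda$, because $1-\bar\gamma\ge1-n$. For this state $\cA=\lambda\cQ(a)+\frac12\lambda n\langle f,Wf\rangle$. Taking $f\in C_0^\infty$ with $\langle f,Hf\rangle$ close to $b$, and then $L\to\infty$, gives $J\le0$.

If $\vt\le1/32$, $\vt L\le1$ and $f$ is a ground state, then \eqref{pairbounds} and $\Ex(\gamma)\le\frac\pi2n\cP$ give
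\[
\cF\le C\lambda L^{-2}+C\lambda^2L^{-3}-c\lambda^2L^{-1}.
\]
Choosing $L$ to be a large multiple of $1/\lambda$ proves \eqref{up1}.

For \eqref{up2}, fix $0\ne\chi\in C_0^\infty(B_1;[0,1])$. Take $\alpha=0$ and $\gamma=\chi(x/\ell)\mathbf 1(|p|\le k_F)\chi(x/\ell)$ in one spin component, where $k_F=C\lambda^{1/3}/\ell$ is fixed by $\Tr\gamma=\lambda$. For $\lambda\ge1$ and $\vt\ell\le1$,
\[
\cF\le C\lambda^{5/3}\ell^{-2}-c\lambda^2\ell^{-1}+C\lambda^{4/3}\ell^{-1}+C\lambda .
\]
It remains to choose $\ell$ to be a large multiple of $\lambda^{-1/3}$. \qed

\medskip
We will decrease $\lambda_0$ and increase $\lambda_1$ finitely many times below, keeping $c_1$ fixed. In particular we assume $\lambda_0<\lc(\kappa_0)$.

On $[0,\lc)$ the function $J$ is continuous, subadditive and non-positive, hence non-increasing. We call a state \emph{bound} if its mass lies in $(0,\lc)$ and $\cF\le0$. Every minimizer with such a mass is bound. By Lemma \ref{lem:com}, bound states satisfy
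\begin{equation}\label{bound}
0<c\,\cS\le\cA\le\cB\le\tfrac12D(\rho).
\end{equation}

\subsection{Localization and splitting}
For $R>0$ let $\varphi_R(x):=\frac\pi2\min\{(|x|-R)_+,1\}$, $\chi_R:=\cos\varphi_R$ and $\eta_R:=\sin\varphi_R$. If $\Gamma$ is a state, so are
\[
\Gamma^{\rm in}_R:=(\chi_R\gamma\chi_R,\chi_R\alpha\chi_R),\qquad\Gamma^{\rm out}_R:=(\eta_R\gamma\eta_R,\eta_R\alpha\eta_R).
\]
Integrating over the position of a cut is a known device in non-existence proofs; see for instance \cite{FKN}. We use it to prove binding.

\begin{lemma}\label{lem:cut}
For every state $\Gamma$ of mass $\lambda$ there is a function $\omega\ge0$ such that
\[
\cF(\Gamma_R^{\rm in})+\cF(\Gamma_R^{\rm out})\le\cF(\Gamma)+\omega(R),\qquad\int_0^\infty\omega(R)\,dR\le C(1+\lambda)(\lambda+\cP).
\]
\end{lemma}

\noindent\textbf{Proof.}
By \eqref{levy} and $|\Tr_{\C^q}\gamma(x,y)|\le\frac12(\rho(x)+\rho(y))$, we can take
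\begin{align*}
\omega(R):={}&\frac12\iint j(x-y)|\varphi_R(x)-\varphi_R(y)|^2\rho(x)\\
&+\frac12\iint\frac{\rho^{(2)}+|\alpha|^2}{|x-y|}\big(1-\chi_R^2(x)\chi_R^2(y)-\eta_R^2(x)\eta_R^2(y)\big).
\end{align*}
Both the supremum and the integral in $R$ of $|\varphi_R(x)-\varphi_R(y)|$ are at most $\frac\pi2|x-y|$. So the first term has integral at most $C\lambda$. The last factor in the second term lies in $[0,1]$ and vanishes for $R$ outside an interval of length $1+|x-y|$. The result follows from \eqref{kato}. \qed

\medskip
From now on, a minimizing sequence for $J(\lambda)$ means a sequence of states with $\Tr\gamma_n\to\lambda$ and $\cF(\Gamma_n)\to J(\lambda)$. The following lemma is a version of the concentration-compactness analysis in \cite{LL}, valid for all $\vt\ge0$.

\begin{lemma}\label{lem:split}
Let $0<\lambda<\lc$. Every minimizing sequence $\{\Gamma_n\}$ for $J(\lambda)$ is bounded in $\cX$. If it converges weakly-$*$ to a state $\Gamma$ of mass $\lambda'$, then
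\begin{equation}\label{split}
\cF(\Gamma)=J(\lambda'),\qquad J(\lambda)=J(\lambda')+J(\lambda-\lambda'),
\end{equation}
and the convergence is strong in $\cX$ if $\lambda'=\lambda$. If $\liminf\|\rho_n\|_{6/5}>0$, and in particular if $J(\lambda)<0$, then a translated subsequence has a weak-$*$ limit with $\lambda'>0$.
\end{lemma}

\noindent\textbf{Proof.}
Boundedness follows from Lemma \ref{lem:kin} (ii). Weak-$*$ convergence implies $\int_{B_R}\rho_n\to\int_{B_R}\rho$, since $(1-\Delta)^{-1/4}\mathbf 1_{B_R}$ is compact. By Lions' lemma (see \cite{Lions} and \cite[Lemma 7.2]{LL}), if $\sqrt{\rho_n}$ is bounded in $H^{1/2}$ and $\sup_y\int_{B_1(y)}\rho_n\to0$, then $\|\rho_n\|_{6/5}\to0$. Since $\cF\ge-\frac12D(\rho)\ge-C\|\rho\|_{6/5}^2$, this proves the last assertion.

\emph{Step 1.} Consider any sequence of states which is bounded in $\cX$ and converges weakly-$*$ to $\Gamma$ without loss of mass. Non-negative operators that converge weakly, together with their traces, converge in $\fS_1$ \cite{Simon}. So $\rho_n\to\rho$ in $L^1$, hence in $L^{6/5}$, and $D(\rho_n)\to D(\rho)$. The kernels $\alpha_n$ are bounded in $H^{1/2}(\R^6)$, and they are tight because $\alpha_n\alpha_n^*\le\gamma_n$. Thus $\alpha_n\to\alpha$ in $\fS_2$. Now write
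\begin{align*}
\cF-\delta_0\cT={}&(1-\delta_0)\Tr\big(T(\gamma-\alpha\alpha^*)\big)+\big[(1-\delta_0)\Tr(T\alpha\alpha^*)-\tfrac12\Ex(\alpha)\big]\\
&+\tfrac12\Ex(\gamma)-\tfrac12D(\rho)-b\Tr\gamma .
\end{align*}
The bracket is a continuous quadratic form on $H^{1/2}(\R^6)$, bounded below by $-C\|\alpha\|_{\fS_2}^2$. By Fatou's lemma and convexity, $\cF-\delta_0\cT$ is lower semi-continuous along the sequence. So is $\cT$. Hence $\liminf\cF(\Gamma_n)\ge\cF(\Gamma)$.

If in addition $\cF(\Gamma_n)\to\cF(\Gamma)$, then $\cT(\Gamma_n)\to\cT(\Gamma)$. Consequently the two lower semi-continuous parts $\Tr(T\alpha_n\alpha_n^*)$ and $\Tr(T(\gamma_n-\alpha_n\alpha_n^*))$ converge to their values at $\Gamma$. This gives $\Gamma_n\to\Gamma$ in $\cX$.

\emph{Step 2.} For the minimizing sequence, choose $k_n\to\infty$ so slowly that $\int_{|x|\le2k_n+1}\rho_n\to\lambda'$. By Lemma \ref{lem:cut} there is $R_n\in[k_n,2k_n]$ with $\omega_n(R_n)\to0$. The inner parts $(\Gamma_n)^{\rm in}_{R_n}$ are bounded in $\cX$ and converge weakly-$*$ to $\Gamma$ without loss of mass. By Step 1 and the continuity and subadditivity of $J$,
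\[
J(\lambda)\ge\cF(\Gamma)+J(\lambda-\lambda')\ge J(\lambda')+J(\lambda-\lambda')\ge J(\lambda).
\]
This proves \eqref{split}. If $\lambda'=\lambda$, Step 1 applied to $\Gamma_n$ gives strong convergence. \qed

\section{Non-existence for strong screening: Proof of Theorem \ref{thm:order} (ii)}\label{sec:non}

In this section we show that bound states cannot exist when $\vt$ is too large. We begin with a lower bound on their kinetic energy.

\begin{lemma}\label{lem:gap}
If $\vt\ge\vt_\infty$, then every bound state of mass $\lambda$ satisfies $\cT\ge c\min\{\vt^7,\vt\lambda^2\}$.
\end{lemma}

\noindent\textbf{Proof.}
Write $\rho=\rho_<+\rho_>$ with $\rho_<:=\rho\mathbf 1(\rho\le\kappa^{-3})$. By \eqref{strong}, \eqref{bound}, Young's inequality and \eqref{daub},
\begin{align*}
\delta_0\cT\le D(\rho_<)+D(\rho_>)&\le\|W\|_{5/4}\|\rho_<\|_{5/3}^2+\|W\|_2\|\rho_>\|_{4/3}^2\\
&\le C\vt^{-7/5}\cT^{6/5}+C\vt^{-1/2}(\kappa\cT)^{3/2}.
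\end{align*}
Hence $\cT\ge c\min\{\vt^7,\vt\kappa^{-3}\}$, and $\kappa^{-3}\ge c\lambda^2$ by \eqref{subcrit}. \qed

\begin{prop}\label{prop:non}
There is a constant $C_1$ such that $\vt\le C_1\min\{\lambda,\lambda^{1/3}\}$ whenever a bound state of mass $\lambda$ exists.
\end{prop}

\noindent\textbf{Proof.}
Let $\vt>0$. By \eqref{bound} and \eqref{short}, $c\,\cS\le C\lambda(1+\vt^{-1})\cS$. So $\vt\le C\lambda$ if $\lambda$ is below a small constant. It remains to exclude $\vt\ge M\max\{1,\lambda^{1/3}\}$ for a large constant $M\ge\vt_\infty$.

Put $\nu:=\iint e^{-\vt|x-y|}\rho^{(2)}\le\lambda^2$. Using $1-e^{-s}\ge se^{-s}$, \eqref{subcrit} and \eqref{T1}, we find
\[
0\ge\cE\ge\cT-\frac\cP\kappa+\frac12\iint\frac{1-e^{-\vt|x-y|}}{|x-y|}\rho^{(2)}\ge-\frac\lambda{\kappa^2}+\frac{\vt\nu}2 .
\]
Therefore $\kappa^3\nu\le2\kappa\lambda/\vt\le C/M$. On the other hand, the H\"older and Hardy--Littlewood--Sobolev inequalities and \eqref{daub} give
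\[
2\cB\le\nu^{1/3}\Big(\iint\frac{\rho(x)\rho(y)}{|x-y|^{3/2}}\Big)^{2/3}\le C\nu^{1/3}\int\rho^{4/3}\le C\nu^{1/3}\cP .
\]
By \eqref{strong} and \eqref{kato}, it follows that $\delta_0\cT\le C\lambda^{2/3}\sqrt{\lambda\cT}+CM^{-1/3}\cT$. For large $M$ we get $\cT\le C\lambda^{7/3}$, with $C$ independent of $M$. But Lemma \ref{lem:gap} gives $\cT\ge cM\lambda^{7/3}$, a contradiction for large $M$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:order} (ii).}
Take $C_*=2C_1$. Then there is no bound state with mass equal or close to $\lambda$. So there is no minimizer, and $J=0$ near $\lambda$, which means $\lambda<\lambda_*$. \qed

\section{Small and large masses: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Increasing the mass of a bound state}
The following proposition is the main step of the proof.

\begin{prop}\label{prop:grow}
The constants $\lambda_0,\lambda_1$ can be chosen so that the following holds. Let $\lambda\in(0,\lambda_0]\cup[\lambda_1,\lc)$ and $\vt\ge0$, and let $\Gamma$ be a state of mass $\lambda$ with $\cF(\Gamma)\le\frac12J(\lambda)$. Then
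\begin{equation}\label{grow}
J(t\lambda)\le t\cF(\Gamma)-\frac{t-1}{10}\,\cB(\Gamma),\qquad\forall\ 1\le t\le1.3 .
\end{equation}
\end{prop}

\noindent\textbf{Proof.}
Note that $\Gamma$ is bound. Step 1 treats small masses, and Steps 2--4 treat large masses.

\emph{Step 1.} If $\lambda_0$ is small, Proposition \ref{prop:non} gives $\vt\le1/32$. Hence $n:=\|\gamma\|\le C\cB$ by Lemma \ref{lem:norm} and \eqref{bound}. Also $n\le\lambda\le\frac12$, and $\Ex(\alpha)\le C\lambda$ by Lemma \ref{lem:kin} (i) and \eqref{kato}. Put $z:=(1-tn)/(1-n)$. Since $1-t\bar\gamma\ge z(1-\bar\gamma)$,
\[
\begin{pmatrix}t\gamma&\sqrt{tz}\,\alpha\\ \sqrt{tz}\,\alpha^*&1-t\bar\gamma\end{pmatrix}\ge\begin{pmatrix}\sqrt t&0\\0&\sqrt z\end{pmatrix}\Gamma\begin{pmatrix}\sqrt t&0\\0&\sqrt z\end{pmatrix}\ge0 .
\]
So $(t\gamma,\sqrt{tz}\,\alpha)$ is a state of mass $t\lambda$, and
\[
\cF(t\gamma,\sqrt{tz}\,\alpha)=t\cF-t(t-1)\Big(\cB-\frac{n\Ex(\alpha)}{2(1-n)}\Big)\le t\cF-t(t-1)(1-C\lambda)\cB .
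\]
This proves \eqref{grow} for small $\lambda_0$.

\emph{Step 2.} Let $\lambda\ge\lambda_1$, where $c_1\lambda_1^{1/3}>\vt_\infty$. We claim that
\begin{equation}\label{Tlarge}
\cT\ge c\lambda^{7/3}.
\end{equation}
If $\vt\ge c_1\lambda^{1/3}$, this follows from Lemma \ref{lem:gap}. Otherwise it follows from \eqref{up2}, since
\[
\tfrac12c_1\lambda^{7/3}\le\cB\le C\lambda^{2/3}\int\rho^{4/3}\le C\lambda^{2/3}\cP\le C\big(\lambda^{7/6}\cT^{1/2}+\cT\big).
\]
Regard $T$ as a function of $|p|$ and define $\bar p>0$ by $T(\bar p)=\cT/\lambda$. Jensen's inequality, \eqref{T1}, \eqref{subcrit} and \eqref{Tlarge} give
\begin{equation}\label{Psmall}
\cP\le\lambda\bar p\le\sqrt{2\lambda\cT}+\kappa\cT\le C\lambda^{-2/3}\cT .
\end{equation}

\emph{Step 3.} We use coherent states, as in \cite{LY}. Set
\[
s:=1.1,\qquad\ell:=\lambda^{1/9}/\bar p,\qquad g(x):=(\pi\ell^2)^{-3/4}e^{-|x|^2/(2\ell^2)},\qquad g_{y,k}(x):=e^{ik\cdot x}g(x-y).
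\]
The Husimi function $M(y,k):=\langle g_{y,k},\gamma g_{y,k}\rangle$ is a $q\times q$ matrix between $0$ and $1$. Hence
\[
\tilde\gamma:=(2\pi)^{-3}\iint|g_{y,k}\rangle\langle g_{y,k}|\otimes M(y,k/s)\,dydk
\]
satisfies $0\le\tilde\gamma\le1$. Its mass is $s^3\lambda$ and its density is $\tilde\rho=s^3\rho*g^2*g^2$.

The normalized momentum distribution of $\tilde\gamma$ is the law of $sk+\xi$. Here $k$ has the normalized momentum distribution of $\gamma$, and $\xi$ is an independent centered Gaussian with covariance $(1+s^2)/(2\ell^2)$. By \eqref{T2} and the symmetry of $\xi$,
\begin{equation}\label{kinetic-tilde}
\Tr(T\tilde\gamma)\le s^5\cT+C\lambda T(1/\ell)\le(s^5+C\lambda^{-1/9})\cT .
\end{equation}
By \eqref{kato}, \eqref{Tlarge} and \eqref{Psmall}, this implies
\begin{equation}\label{lower-order}
\Ex(\tilde\gamma)+\Ex(\alpha)+|b|\lambda\le C\lambda^{-2/3}\cT .
\end{equation}
Next, $0\le\hat W(k)\le C|k|^{-2}$ and $1-e^{-\ell^2|k|^2/2}\le(\ell|k|)^{1/2}$. The Hardy--Littlewood--Sobolev inequality, \eqref{daub} and \eqref{Psmall} therefore yield
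\begin{equation}\label{direct-tilde}
\begin{split}
D(\rho)-s^{-3}D(\rho,\tilde\rho)&\le C\ell^{1/2}\int\frac{|\hat\rho(k)|^2}{|k|^{3/2}}dk\le C\ell^{1/2}\|\rho\|_{4/3}^2\\
&\le C\ell^{1/2}(\lambda\bar p)^{3/2}=C\lambda^{5/9}\,\lambda\bar p\le C\lambda^{-1/9}\cT .
\end{split}
\end{equation}

\emph{Step 4.} To make all errors proportional to $t-1$, we interpolate. Let $\tau:=(t-1)/(s^3-1)\in[0,1]$ and
\[
\Gamma_\tau:=\big((1-\tau)\gamma+\tau\tilde\gamma,\ (1-\tau)\alpha\big).
\]
This is a state of mass $t\lambda$, since $\cK$ is convex. The forms $D$ and $\Ex$ are convex, so
\begin{gather*}
D(\rho_\tau)\ge D(\rho)+2\tau\big(D(\rho,\tilde\rho)-D(\rho)\big),\\
\Ex(\gamma_\tau)\le\Ex(\gamma)+\tau\Ex(\tilde\gamma),\qquad\Ex(\alpha_\tau)\ge(1-2\tau)\Ex(\alpha).
\end{gather*}
With \eqref{kinetic-tilde}--\eqref{direct-tilde} we obtain
\[
\cF(\Gamma_\tau)\le\cF+(t-1)\Big[\Big(\frac{s^5-1}{s^3-1}+C\lambda^{-1/9}\Big)\cT-D(\rho)\Big].
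\]
Here $(s^5-1)/(s^3-1)<1.85$, $D(\rho)\ge2\cB$, and $(1-C\lambda^{-2/3})\cT\le\cA$ by \eqref{lower-order}. For large $\lambda_1$ we conclude that
\[
\cF(\Gamma_\tau)\le\cF+(t-1)(1.9\cA-2\cB)=t\cF+(t-1)(0.9\cA-\cB).
\]
Since $\cA\le\cB$, this proves \eqref{grow}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Choose $\Lambda>\lambda_1$ so large that the following two statements hold whenever $\Lambda<\lc$.
\begin{enumerate}
\item[(a)] If there is a bound state of mass at most $\lambda_1$, then $J(\lambda)\le-c_1\lambda^{7/3}$ for all $\lambda\ge\Lambda$.
\item[(b)] $J(\lambda')/\lambda'>-c_1\Lambda^{4/3}$ for all $0<\lambda'\le\lambda_1$.
\end{enumerate}
For (a) it suffices that $c_1\Lambda^{1/3}\ge C_1\lambda_1^{1/3}$, by Proposition \ref{prop:non} and \eqref{up2}. For (b), note that $\kappa\le C\Lambda^{-2/3}$ by \eqref{subcrit}. So Lemma \ref{lem:kin} (i) applies for large $\Lambda$ and gives $J(\lambda')/\lambda'\ge-C(1+\lambda_1)^2$.

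Now let $\lambda\in(0,\lambda_0]\cup[\Lambda,\lc)$.

\smallskip
(i). A minimizer has $\cB>0$ by \eqref{bound}. If one exists, \eqref{grow} gives $J(t\lambda)<0$ for all $t>1$ close to $1$. Hence $\lambda\ge\lambda_*$.

\smallskip
(ii). Let $\lambda=\lambda_*$. Then $\vt>0$, because $\lambda_*=0$ for $\vt=0$ by \eqref{up1}. Choose bound states $\Gamma_n$ with masses decreasing to $\lambda_*$. They form a minimizing sequence for $J(\lambda_*)=0$. By \eqref{bound} and \eqref{short}, $\|\rho_n\|_{6/5}$ is bounded away from zero. Lemma \ref{lem:split} thus gives a minimizer of some mass $\lambda'\in(0,\lambda_*]$.

If $\lambda\le\lambda_0$, then $\lambda'\le\lambda_0$. If $\lambda\ge\Lambda$, then $\lambda'>\lambda_1$ by (a), since $J(\lambda)=0$. In both cases the argument of (i) applies to $\lambda'$ and shows that $\lambda'\ge\lambda_*$. So $\lambda'=\lambda$. The inequality \eqref{binding} fails because $J=0$ on $[0,\lambda_*]$.

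\smallskip
(iii). Apply \eqref{grow} to almost minimizing states and use $\cB\ge-\cF$. This gives
\[
J(t\lambda')<tJ(\lambda')\qquad\text{if }1<t\le1.3,\quad\lambda'\in(0,\lambda_0]\cup[\lambda_1,\lc),\quad J(\lambda')<0 .
\]
Suppose $J(\lambda)<0$. We claim that
\begin{equation}\label{ratio}
J(\lambda)/\lambda<J(\lambda')/\lambda',\qquad\forall\ 0<\lambda'<\lambda .
\end{equation}
We may assume $J(\lambda')<0$. If $\lambda\le\lambda_0$ or $\lambda'\ge\lambda_1$, the claim follows by iterating the preceding inequality. If $\lambda\ge\Lambda$ and $\lambda'<\lambda_1$, it follows from (a) and (b). Now \eqref{ratio} implies \eqref{binding}, and Lemma \ref{lem:split} gives the compactness of minimizing sequences.

\smallskip
Finally, fix $\lambda\ge\Lambda$, write $J=J_\vt$, and put $\vt_*:=\sup\{\vt:J_\vt(\lambda)<0\}$. Then $\vt_\infty<c_1\lambda^{1/3}\le\vt_*\le C_1\lambda^{1/3}$. On $[\vt_\infty,\infty)$ we have $b=0$, so for a fixed state of mass $\lambda'$,
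\[
0\le\partial_\vt\cF=\frac12\iint e^{-\vt|x-y|}\big(\rho^{(2)}+|\alpha|^2\big)\le\tfrac12\lambda'(1+\lambda').
\]
The derivative is positive if $\rho^{(2)}\ne0$, which is the case for bound states. With \eqref{up2}, this shows that $J_\vt(\lambda)<0$ for all $\vt<\vt_*$. It also shows that there is no bound state of mass $\lambda$ for $\vt>\vt_*$, and then $\lambda<\lambda_*$ by (ii) and (iii).

By continuity in $\vt$, $J_{\vt_*}(\lambda)=0$. For $\vt_\infty\le\vt<\vt_*$, the estimates \eqref{grow}, \eqref{strong} and \eqref{Tlarge} give $J_\vt(t\lambda)\le-c(t-1)\lambda^{7/3}$. This passes to the limit $\vt\to\vt_*$, so $\lambda=\lambda_*$ at $\vt=\vt_*$. Setting $\theta_*:=m\kappa\vt_*$ completes the proof. \qed

\section{Intermediate masses: Proof of Theorem \ref{thm:order} (i)}\label{sec:middle}

For $\lambda\notin(\lambda_0,\Lambda)$, Theorem \ref{thm:order} (i) follows from Lemma \ref{lem:trial} and Theorem \ref{thm:sharp} (iii). In this section we treat $\lambda_0<\lambda<\min\{\Lambda,\lc\}$, for $\vt$ below a constant depending only on $q$ and $\kappa_0$.

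\begin{lemma}\label{lem:conc}
For $0<\delta\le\lambda_0$ there are $\sigma_\delta>0$ and $R_\delta\ge1$ such that every state with mass at most $\Lambda$ and $\cF\le-\frac12c_1\delta^3$ has mass at least $\sigma_\delta$ in some ball of radius $R_\delta$.
\end{lemma}

By \eqref{up1} and the monotonicity of $J$, the lemma applies to almost minimizing states with mass in $[\delta,\Lambda]$ if $\vt\le c_1\delta$.

\medskip
\noindent\textbf{Proof.}
Let $R\ge1$ and $\sigma:=\sup_z\int_{B_{2R}(z)}\rho$. Fix a real normalized $\psi\in C_0^\infty(B_1)$ and put $u_z:=\psi(\cdot-z)\sqrt\rho$. By the Hardy--Kato inequality, \eqref{T1} and \eqref{T2},
\begin{align*}
\iint_{|x-y|\le R}\frac{\rho(x)\rho(y)}{|x-y|}&\le\int dz\int_{B_{2R}(z)}dy\,\rho(y)\int\frac{u_z(x)^2}{|x-y|}dx\\
&\le C\sigma\int\langle u_z,(1+T)u_z\rangle dz\le C\sigma(\cS+\Lambda).
\end{align*}
Lemma \ref{lem:com} then gives $\cF\ge(1-C\sigma)\cA-C\sigma\Lambda-\Lambda^2/(2R)$. If $\Lambda^2/(2R)\le\frac14c_1\delta^3$, this forces a lower bound on $\sigma$. \qed

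\begin{lemma}[Binding of two clusters]\label{lem:two}
For $0<\delta\le\lambda_0$ there is $\vt_\delta>0$ such that
\[
J(\lambda'+\lambda'')<J(\lambda')+J(\lambda'')
\]
whenever $\vt\le\vt_\delta$, $\lambda',\lambda''\ge\delta$ and $\lambda'+\lambda''<\min\{\Lambda,\lc\}$.
\end{lemma}

\noindent\textbf{Proof.}
Let $\vt\le c_1\delta$. Take states $\Gamma',\Gamma''$ of masses $\lambda',\lambda''$ which are minimizing up to a small $\eps>0$. After translations, each has mass at least $\sigma_\delta$ in $B_{R_\delta}$. By Lemmas \ref{lem:kin} (ii) and \ref{lem:cut}, $\int_0^\infty(\omega'+\omega'')\le C(\delta)$. Since $1/R$ is not integrable at infinity, there are $\bar R$, depending only on $\delta$, and $R\in[R_\delta,\bar R]$ such that
\[
\omega'(R)+\omega''(R)\le\frac{\sigma_\delta^2}{24R}.
\]
The two inner parts are supported in $B_{2R}$. Translate one of them by a vector of length $4R$. Their sum is then a state, and the only interaction between them is the direct term. If $6\vt\bar R\le\log2$, it lowers the energy by at least $\sigma_\delta^2e^{-6\vt R}/(6R)\ge\sigma_\delta^2/(12R)$. Applying subadditivity to this state and the two outer parts, we get
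\[
J(\lambda'+\lambda'')\le J(\lambda')+J(\lambda'')+2\eps-\frac{\sigma_\delta^2}{24\bar R}.
\]
Let $\eps\to0$. \qed

\medskip
To exclude the loss of a small mass, we add dilute pairs by a Bogoliubov rotation. This trial state is due to Lenzmann and Lewin \cite{LL}. We need error bounds that do not involve the kinetic energy, which is not controlled uniformly near $\lc$.

\begin{lemma}[Capture of pairs]\label{lem:capture}
Given $\sigma>0$ and $R_0\ge1$, there are $\mu_0,\vt_0>0$ with the following property. Let $\vt\le\vt_0$, and let $\Gamma$ be a minimizer of mass $\lambda'<\min\{\Lambda,\lc\}$ with $\int_{B_{R_0}}\rho\ge\sigma$. Then $J(\lambda'+s)\le J(\lambda')-\mu_0s$ for all sufficiently small $s>0$.
\end{lemma}

\noindent\textbf{Proof.}
Let $L\ge R_0$ and $\vt\le\min\{1/32,1/L\}$, and let $a$ satisfy \eqref{pairbounds}. Define
\[
\Gamma(\eps):=e^{\eps G}\Gamma e^{-\eps G},\qquad G:=\begin{pmatrix}0&a\\-a^*&0\end{pmatrix}.
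\]
Its entries solve $\dot\gamma=a\alpha^*+\alpha a^*$ and $\dot\alpha=a-a\bar\gamma-\gamma a$. This is an affine equation with bounded coefficients in $\cX$, so $\Gamma(\eps)$ is a smooth curve of states. Its Taylor coefficients of order one and two are
\begin{align*}
\gamma_1&=a\alpha^*+\alpha a^*,&\alpha_1&=a-a\bar\gamma-\gamma a,\\
\gamma_2&=aa^*-\xi,&\alpha_2&=-\tfrac12(a\bar\gamma_1+\gamma_1a),
\end{align*}
where $\xi:=a\bar\gamma a^*+\frac12(aa^*\gamma+\gamma aa^*)$. Multiply $a$ by a phase so that $\Tr\gamma_1=0$. Then choose its sign so that the first order term of $\cF(\Gamma(\eps))$ is non-positive. With $U:=W*\rho$, the coefficient of $\eps^2$ is
\[
\cF_2=\Tr\big((T-b-U)\gamma_2\big)+\Re\Ex(\gamma,\gamma_2)-\Re\Ex(\alpha,\alpha_2)-\tfrac12D(\rho_{\gamma_1})+\tfrac12\Ex(\gamma_1)-\tfrac12\Ex(\alpha_1).
\]
Hardy's inequality and \eqref{pairbounds} give $\|Ua\|\le2\Lambda\||p|a\|\le CL^{-3/2}$. Hence
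\[
|\Tr\xi|+\big|\Tr\big((T-b-U)\xi\big)\big|\le CL^{-3}.
\]
For $Y,Z\in\fS_2$, Hardy's inequality in $x$ or in $y$ also gives
\[
|\Ex(Y,aZ)|+|\Ex(Y,Za)|+|\Ex(Y,Za^*)|\le6\||p|a\|\,\|Y\|_{\fS_2}\|Z\|_{\fS_2}.
\]
So $\Ex(\gamma,\gamma_2)$, $\Ex(\alpha,\alpha_2)$, $\Ex(\gamma_1)$ and $\Ex(\alpha_1)-\Ex(a)$ are all $O(L^{-3/2})$. We conclude that
\[
\cF_2\le\cQ(a)-D(\rho,\rho_{aa^*})+CL^{-3/2}\le-c\sigma L^{-1}+CL^{-3/2}.
\]
Fix $L$ so large that the right-hand side is a negative number $-2\mu_0$ and $|\Tr\xi|\le\frac12$. The state $\Gamma(\eps)$ has mass $\lambda'+\eps^2(1-\Tr\xi)+o(\eps^2)$, and $\cF(\Gamma(\eps))\le J(\lambda')-2\mu_0\eps^2+o(\eps^2)$. This proves the lemma. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:order} (i).}
We first bound the cost of removing mass from a light cluster. Let $\lambda''$ be below a small constant. By \eqref{kato}, \eqref{T1} and \eqref{bound}, a bound state of mass $\lambda''$ satisfies $\cB\le C\lambda''(\sqrt{\lambda''\cB}+\cB)$, and so $\cB\le C(\lambda'')^3$. For $0\le t\le1$, the pair $(t\gamma,\sqrt t\,\alpha)$ is a state, and its value of $\cF$ is $t\cA-t^2\cB\le\cF(\Gamma)+2(1-t)\cB$. Hence there is a constant $C_2$ such that
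\begin{equation}\label{remove}
J(\lambda''-s)\le J(\lambda'')+C_2(\lambda'')^2s,\qquad0\le s\le\lambda''.
\end{equation}
(If $J(\lambda'')=0$, this is trivial.)

Let $\sigma:=\sigma_{\lambda_0}$ and $R_0:=R_{\lambda_0}$ be given by Lemma \ref{lem:conc}, and let $\mu_0,\vt_0$ be given by Lemma \ref{lem:capture}. Fix $0<\delta\le\min\{\sigma,\lambda_0\}$ such that \eqref{remove} holds for $\lambda''\le\delta$ and $C_2\delta^2<\mu_0$. Assume
\[
\vt\le\min\{c_1\lambda_0,\vt_0,\vt_\delta\}.
\]
The right-hand side depends only on $q$ and $\kappa_0$, so the hypothesis of the theorem implies this bound for $\lambda<\Lambda$ if $c_*$ is small.

Let $\lambda_0<\lambda<\min\{\Lambda,\lc\}$. Then $J(\lambda)\le-c_1\lambda_0^3<0$, so $\lambda>\lambda_*$. By Lemmas \ref{lem:conc} and \ref{lem:split}, any minimizing sequence has a translated subsequence whose weak-$*$ limit is a minimizer with $\int_{B_{R_0}}\rho\ge\sigma$. Let $\lambda'$ be its mass and $\lambda'':=\lambda-\lambda'$, so that $J(\lambda)=J(\lambda')+J(\lambda'')$.

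Lemma \ref{lem:two} excludes $\lambda''\ge\delta$. If $0<\lambda''<\delta$, then Lemma \ref{lem:capture} and \eqref{remove} give, for small $s>0$,
\[
J(\lambda)\le J(\lambda'+s)+J(\lambda''-s)\le J(\lambda)-(\mu_0-C_2\delta^2)s,
\]
a contradiction. So $\lambda'=\lambda$, and the subsequence converges strongly.

Finally, suppose that equality holds in \eqref{binding} for some $\lambda'$. Moving two compactly supported, almost minimizing states apart then gives a minimizing sequence which is not compact up to translations. This is impossible, and the proof is complete. \qed

\section{Non-existence above a closed shell: Proof of Theorem \ref{thm:shell}}\label{sec:shell}

In this section all constants are universal. We now measure lengths in units of $1/\theta$ and energies in units of $\theta^2/(2m)$. Then $W(x)=e^{-|x|}/|x|$ and
\[
\cE=\Tr(S\gamma)-\frac g{2q}\big(D(\rho)-\Ex(\gamma)+\Ex(\alpha)\big),
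\]
where
\[
S:=\frac{2(\sqrt{1+\varkappa^2|p|^2}-1)}{\varkappa^2},\qquad\varkappa:=\frac\theta m,\qquad g:=\frac{2m\kappa q}\theta .
\]
The estimates \eqref{levy}--\eqref{short} do not involve $q$, and they hold with $(T,\kappa,\vt)$ replaced by $(S/2,\varkappa,1)$. In particular $S\le|p|^2$, and $W\le2S$ for small $\varkappa$. We need two properties of the function $\Phi$ in \eqref{NLS}, which are proved in Appendix \ref{app}. The first is due to Lv and Zhang \cite[Theorem 1.1]{LZ}.

\begin{prop}\label{prop:Phi}
\begin{enumerate}
\item[$(i)$] For $u\in H^1(\R^3)$ we have $\frac{N_c}2D(|u|^2)\le\|u\|_2^2\|\nabla u\|_2^2$. Equality holds for $u=\Phi$, and it holds only if $|u|$ is a multiple of a translate of $\Phi$.
\item[$(ii)$] The second largest eigenvalue, counting multiplicity, of the compact operator $|p|^{-1}\Phi|p|^{-1}$ on $L^2(\R^3)$ is strictly less than $1$.
\end{enumerate}
\end{prop}

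\noindent\textbf{Proof of Theorem \ref{thm:shell}.}
By \eqref{kato}, $\lc\ge4/(\pi\kappa)-1$, so $\lambda<\lc$ if $\eps$ is small. Since $\varkappa\le2\eps/N_c$ and $g$ is bounded, $W\le2S$ shows that $\beta_\theta=m$ for large $q$. Let $u_0:=\Phi/\|\Phi\|_2$. The state $(|u_0\rangle\langle u_0|\otimes\mathbf 1_{\C^q},0)$ gives
\[
I(q)\le q\Big(\|\nabla u_0\|_2^2-\frac g2\Big(1-\frac1q\Big)D(u_0^2)\Big)<0,
\]
because $g(1-1/q)>N_c$ by assumption. Hence $\lambda_*<q$ and $I(\lambda)\le I(q)<0$.

Suppose that the non-existence statement is false. Then there is a sequence of parameters with
\[
q\to\infty,\qquad\varkappa\to0,\qquad g\to N_c,\qquad\lambda/q\to1,\qquad\lambda>q,
\]
for which minimizers $(\gamma,\alpha)$ exist. We omit the index and pass to subsequences freely.

\emph{Step 1.} Let $u:=\sqrt{\rho/q}$ and $U:=gW*u^2$. We claim that, up to translations,
\begin{equation}\label{Uconv}
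U\to\Phi\ \text{ in }L^{3/2}\cap L^3,\qquad\|U\|_\infty\le C .
\end{equation}
Since $\Ex(\alpha)\le2\Tr(S\gamma)$ and $\cE<0$,
\begin{equation}\label{hartree}
(1-g/q)\langle u,Su\rangle\le\frac g2D(u^2).
\end{equation}
By \eqref{kato} and \eqref{T1}, $D(u^2)\le C\langle u,Su\rangle^{1/2}+C\varkappa\langle u,Su\rangle$. So $\langle u,Su\rangle\le C$, $u$ is bounded in $H^{1/2}$, and $\|U\|_\infty\le C$. By \eqref{hartree} and \eqref{short}, $\|u\|_{12/5}\ge c$.

Let $v:=\mathbf 1(|p|\le\varkappa^{-1/2})u$. We have $|p|^2\le(1+\varkappa)S$ for $|p|\le\varkappa^{-1/2}$, and $|p|\le2\varkappa^{1/2}S$ otherwise. Thus $v$ is bounded in $H^1$, $\|u-v\|_{H^{1/2}}\to0$, $\|v\|_2\to1$, and
\[
E(v):=\|\nabla v\|_2^2-\frac{N_c}2D(v^2)\le o(1).
\]
By Lions' lemma, after translations $v\rightharpoonup v_\infty\ne0$ in $H^1$ and $v\to v_\infty$ almost everywhere. Put $w:=v-v_\infty$. Then $v^2-w^2\to v_\infty^2$ strongly and $w^2\rightharpoonup0$ weakly in $L^{6/5}$, so $E(v)=E(v_\infty)+E(w)+o(1)$. By Proposition \ref{prop:Phi} (i),
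\[
E(v_\infty)\ge(1-\|v_\infty\|_2^2)\|\nabla v_\infty\|_2^2\ge0,\qquad E(w)\ge\|v_\infty\|_2^2\|\nabla w\|_2^2+o(1).
\]
It follows that $\|v_\infty\|_2=1$, $E(v_\infty)=0$ and $w\to0$ in $H^1$. After a further translation, $v_\infty=u_0$. So $u^2\to u_0^2$ in $L^{6/5}$. Since $W\in L^{6/5}\cap L^2$ and $N_cW*u_0^2=\Phi$, the claim \eqref{Uconv} follows.

\emph{Step 2.} By \eqref{T1} and Sobolev's inequality,
\[
U^{1/2}S^{-1}U^{1/2}\le U^{1/2}|p|^{-2}U^{1/2}+C\varkappa\|U\|_3 .
\]
The first operator on the right has the same non-zero eigenvalues as $|p|^{-1}U|p|^{-1}$, which converges in norm to $|p|^{-1}\Phi|p|^{-1}$ by \eqref{Uconv}. By Proposition \ref{prop:Phi} (ii), there is $\eta>0$ such that, far enough in the sequence,
\begin{equation}\label{morse}
(1-\eta)S-U\ \text{ is not negative definite on any two-dimensional subspace}
\end{equation}
of the spinless space $H^{1/2}(\R^3;\C)$.

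\emph{Step 3.} We construct the closed shell. Let $\phi$ minimize
\[
\langle\phi,(S-U)\phi\rangle+\frac g{2q}D(|\phi|^2)\qquad\text{over }\phi\in H^{1/2}(\R^3),\ \|\phi\|_2\le1 .
\]
A minimizer exists, since the functional is coercive and weakly lower semi-continuous. Testing with $u_0$ shows that the minimum is at most $-1+o(1)$. So $s_\phi:=\langle\phi,S\phi\rangle\le\|U\|_\infty\le C$ and $D(|\phi|^2)\le C$.

Let $X_\phi\ge0$ be the operator with kernel $W(x-y)\phi(x)\overline{\phi(y)}$, and put $h:=S-U+\frac gqX_\phi$. Then $\langle\phi,h\phi\rangle\le-1+o(1)$. Hence the constraint is active, and
\[
\|\phi\|_2=1,\qquad h\phi=e\phi,\qquad e\le-\tfrac12 .
\]
Let $0\ne\psi\perp\phi$. The form $h-\eta S$ is negative on $\phi$. By \eqref{morse}, its matrix in the basis $\phi,\psi$ has non-positive determinant. Therefore
\[
\langle\psi,(h-\eta S)\psi\rangle\ge-\frac{\eta^2|\langle\phi,S\psi\rangle|^2}{|e|+\eta s_\phi}\ge-\frac{\eta^2s_\phi}{|e|+\eta s_\phi}\langle\psi,S\psi\rangle,
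\]
and so $\langle\psi,h\psi\rangle\ge c\langle\psi,S\psi\rangle$. Thus $\phi$ spans the negative spectral subspace of $h$. Since $\langle z\phi+\psi,S(z\phi+\psi)\rangle\le2|z|^2s_\phi+2\langle\psi,S\psi\rangle$ for $z\in\C$, we obtain
\begin{equation}\label{coercive}
|h|\ge cS .
\end{equation}

\emph{Step 4.} Let $\gamma_0:=|\phi\rangle\langle\phi|\otimes\mathbf 1_{\C^q}$, which has mass $q$, and let $\rho_0$ be its density. By convexity,
\[
D(\rho_0)\ge D(\rho)+2D(\rho,\rho_0-\rho),\qquad\Ex(\gamma)\ge\Ex(\gamma_0)+2\Tr\big(X_\phi(\gamma-\gamma_0)\big).
\]
Together with $I(\lambda)\le I(q)$, this gives
\[
0\ge\cE(\gamma,\alpha)-\cE(\gamma_0,0)\ge\Tr\big(h(\gamma-\gamma_0)\big)-\frac g{2q}\Ex(\alpha).
\]
We now argue as in \cite{BBHS}. Since $h=|h|(1-2\gamma_0)$,
\[
\Tr\big(h(\gamma-\gamma_0)\big)=\Tr\Big(|h|\big((\gamma-\gamma_0)^2+\gamma-\gamma^2\big)\Big)\ge\Tr\big(|h|(\gamma-\gamma_0)^2\big)+\Tr(|h|\alpha\alpha^*).
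\]
By \eqref{coercive}, $\Ex(\alpha)\le2\Tr(S\alpha\alpha^*)\le C\Tr(|h|\alpha\alpha^*)$. For large $q$ we conclude that $\Tr(|h|(\gamma-\gamma_0)^2)=0$. As $|h|$ has trivial kernel, $\gamma=\gamma_0$. This contradicts $\lambda>q$ and completes the proof. \qed

\appendix
\section{Proof of Proposition \ref{prop:Phi}}\label{app}

The solution $\Phi$ of \eqref{NLS} is unique \cite{Kwong}, smooth and strictly decreasing in $|x|$, and it decays exponentially together with its derivatives. The Pohozaev identities give
\[
\|\nabla\Phi\|_2^2=\|\Phi\|_2^2=\tfrac12\|\Phi\|_3^3=4\pi N_c .
\]
We use three classical sharp inequalities. The first is Weinstein's \cite{Wei}:
\begin{equation}\label{GN3}
\|f\|_3^3\le(\pi N_c)^{-1/2}\|\nabla f\|_2^{3/2}\|f\|_2^{3/2},\qquad f\in H^1(\R^3).
\end{equation}
Its optimizers are the multiples, dilates and translates of $\Phi$. The second is Sz.-Nagy's \cite{Nagy}, with optimizer $\cosh^{-2}$:
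\begin{equation}\label{GN1}
\Big(\int_\R|v|^3\Big)^4\le\frac{36}{125}\Big(\int_\R|v'|^2\Big)\Big(\int_\R|v|^2\Big)^5,\qquad v\in H^1(\R).
\end{equation}
The third is the bound of Keller and of Lieb and Thirring \cite{Kel,LT}:
\begin{equation}\label{keller}
-\frac{d^2}{dt^2}-V\ge-\Big(\frac3{16}\int_\R V^2\Big)^{2/3}\qquad\text{on }L^2(\R).
\end{equation}

\noindent\textbf{Proof of (i).}
We recall the duality argument of \cite{LZ}. Let $u\ne0$ and $f:=W*|u|^2$, so that $\|\nabla f\|_2^2+\|f\|_2^2=4\pi D(|u|^2)$. By H\"older's inequality and \eqref{GN3},
\[
D(|u|^2)^2\le\|f\|_3^2\|u\|_3^4\le\frac{\|\nabla f\|_2\|f\|_2}{\pi N_c}\|\nabla u\|_2^2\|u\|_2^2\le\frac{2D(|u|^2)}{N_c}\|\nabla u\|_2^2\|u\|_2^2 .
\]
All steps are equalities for $u=\Phi$. Conversely, equality forces $|u|$ to be proportional to $f$, and $f$ to optimize \eqref{GN3} with $\|\nabla f\|_2=\|f\|_2$. The last condition fixes the dilation. \qed

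\medskip
\noindent\textbf{Proof of (ii).}
We show that $|p|^{-1}\Phi|p|^{-1}$ has at most one eigenvalue in $[1,\infty)$. We treat radial functions and their orthogonal complement separately, and write $r=|x|$.

\emph{Step 1.} Equation \eqref{NLS} can be rewritten as
\[
(-\Delta-\Phi)(\Phi-1)=0 .
\]
So $\Phi-1$ is the regular radial solution at energy zero, and it vanishes for at most one $r>0$. By Sturm's oscillation theorem, $-\Delta-\Phi$ has at most one negative eigenvalue on radial functions. By the Birman--Schwinger principle, $|p|^{-1}\Phi|p|^{-1}$ has at most one radial eigenvalue in $(1,\infty)$. A radial eigenfunction with eigenvalue $1$ would give a non-zero regular radial solution in $L^6$ at energy zero. This is impossible, since $\Phi-1\to-1$ at infinity.

\emph{Step 2.} We claim that
\begin{equation}\label{eighteen}
Y:=\int_0^\infty r^3\Phi(r)^2dr<18 .
\end{equation}
The function $v:=r\Phi$ satisfies $v(0)=0$, $-v''+v=v^2/r$ and $\int_0^\infty v^2=\int_0^\infty v'^2=N_c$. Multiplying the equation by $rv$ and by $r^2v'$ and integrating, we get
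\[
\int_0^\infty rv'^2+Y=\int_0^\infty v^3,\qquad\int_0^\infty rv'^2-Y=-\frac13\int_0^\infty v^3 .
\]
Hence $Y=\frac23\int_0^\infty v^3$, and \eqref{GN1} gives $Y^4\le\frac{64}{1125}N_c^6$. Inserting $f=e^{-|x|^2/2}$ in \eqref{GN3} gives $N_c^2\le\pi(3/2)^9<121$. Therefore
\[
Y^4<\frac{64}{1125}\cdot11^6<100783<104976=18^4 .
\]

\emph{Step 3.} Consider $\psi(x)=r^{-1/2}z(\log r)\mathcal Y(x/r)$, where $\mathcal Y$ is a normalized spherical harmonic of degree $l\ge1$. We pass to the variable $t=\log r$, as in \cite{GMGT}, and put $V(t):=e^{2t}\Phi(e^t)$. For $\eta>0$,
\[
\int_{\R^3}\big(|\nabla\psi|^2-(1+\eta)\Phi|\psi|^2\big)dx=\int_\R\Big(|z'|^2+\big(l+\tfrac12\big)^2|z|^2-(1+\eta)V|z|^2\Big)dt .
\]
We have $\int_\R V^2=Y$, $(l+\frac12)^2\ge\frac94$ and $(\frac3{16}\cdot18)^{2/3}=\frac94$. By \eqref{keller} and \eqref{eighteen}, the right-hand side is non-negative for some $\eta>0$ independent of $l$ and $z$. So $|p|^{-1}\Phi|p|^{-1}\le(1+\eta)^{-1}$ on the orthogonal complement of the radial functions. With Step 1, this proves (ii). \qed

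\end{document}
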